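# Sharp minimax local estimation in functional linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a linear functional of the slope in functional linear regression, when the slope lies in an ellipsoid, the covariance operator is unknown, and the error is merely uncorrelated with the regressor. Under fourth moment conditions, a plug-in estimator based on an averaged recursion is shown to be minimax up to a constant for every functional, covariance operator and sample size. This removes the link condition and the restrictions on the weight sequences from the theorem of Johannes and Schenk. Without these restrictions, their estimator and the ridge estimator can both miss the optimal rate. Under one further moment condition, we prove that the minimax risk is asymptotically equal to that of a Gaussian white noise model, uniformly over all functionals. The results are illustrated by point-wise and local average estimation.

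## 1 Introduction

In the functional linear model, a real response $Y$ depends on a random element $X$ of a separable Hilbert space $(\mathbb H,\langle\cdot,\cdot\rangle)$ through

$$Y=\langle\phi,X\rangle+\sigma\epsilon,\qquad \sigma>0.\tag{1.1}$$

The error is only required to be uncorrelated with $X$. From $n$ independent copies of $(Y,X)$ we wish to estimate $\ell(\phi)$, where $\ell$ is a known linear functional, such as the value at a point or the average over an interval. The covariance operator $\Gamma$ of $X$ is unknown, nuclear and strictly positive, so the problem is ill-posed. The slope $\phi$ belongs to an ellipsoid $\mathcal F_\beta^\rho$ with weights $\beta$. Given a class $\mathcal Q$ of laws of $(X,\epsilon)$, an estimator $\tilde\ell$ is judged by

$$\mathcal R[\tilde\ell;\mathcal Q]:=\sup_{\phi\in\mathcal F_\beta^\rho}\ \sup_{P\in\mathcal Q}\mathbb E|\tilde\ell-\ell(\phi)|^2 .$$

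Cai and Hall (2006) found the optimal rate for certain bounded functionals and polynomially decaying eigenvalues. Johannes and Schenk (2013), cited below as [JS], treated general functionals with a thresholded Galerkin estimator. They proved that it is minimax up to a constant under four hypotheses: a two-sided link between $\Gamma$ and a sequence $\gamma$, moments of order 48, a regularity condition on $\gamma/\beta$, and

$$\sup_{m\ge1} m^3\gamma_m/\beta_m<\infty .\tag{1.2}$$

For $\beta_j=j^{2p}$ and $\gamma_j=j^{-2a}$, condition (1.2) reads $p+a\ge3/2$. The data-driven version in Johannes and Schenk (2012) assumes joint normality and loses a logarithmic factor.

More is known when the error is conditionally centered. For white noise and fixed designs, the theory goes back to Speckman (1979), Ibragimov and Hasminskii (1984) and Donoho (1994). For random designs, ridge estimators are minimax up to constants (Mou, Ding, Wainwright and Bartlett, 2023; Pathak, Wainwright and Xiao, 2023; see also Tuo and Zou, 2024). Meister (2011) proved that (1.1), with Gaussian errors and a known design law, is asymptotically equivalent to a white noise model. He also obtained sharp constants for the integrated squared error under an unknown design law.

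If the error is only uncorrelated, least squares in dimension $m$ can have a bias of order $m/n$ (see Chang, Kuchibhotla and Rinaldo, 2023). In finite-dimensional regression, Agrawalla, Balasubramanian and Ghosal (2025) and Chang and Kuchibhotla (2026) overcome this bias and obtain asymptotically normal estimators of contrasts, for $m^{1+\delta}\lesssim n$ and $m\log^2n=o(n)$ respectively. They do not treat the ill-posed minimax problem.

We improve the theorem of [JS] in two ways. First, a single estimator of $\phi$ attains the minimax risk up to a constant for all $\ell$, all $\Gamma$ and all $n$ (Theorems 3.2 and 3.5). Of the four hypotheses above, only a moment condition remains, and it is of order four. Second, we identify the constant (Theorem 3.8). For classes $\mathcal Q$ with a least covariance operator $\Gamma_0$, such as the operator classes of [JS],

$$\inf_{\tilde\ell}\mathcal R[\tilde\ell;\mathcal Q]=(1+o(1))\,M_n(\ell,\Gamma_0)\qquad\text{uniformly in }\ell,$$

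where $M_n$ is the minimax risk over all estimators in a white noise model. To our knowledge, this is new in functional linear regression even for independent Gaussian errors. The change of estimator is needed: for $p+a<1$, the Galerkin estimator and the ridge estimator can both miss the optimal rate (Proposition 3.7).

Section 2 introduces the estimator and the assumptions. Section 3 contains the lower bound, the upper bound, the exact asymptotics and the examples. All proofs are in the appendices.

## 2 Methodology and notations

### 2.1 Averaged recursive estimator

Fix an orthonormal basis $\{\psi_j\}_{j\ge1}$ of $\mathbb H$ and write $[f]_j=\langle f,\psi_j\rangle$. Let $\beta$ be any sequence with $1=\beta_1\le\beta_j\to\infty$, and define $B$ by $B\psi_j=\beta_j\psi_j$. Let $\mathcal F_\beta$ be the Hilbert space with norm $\|f\|_\beta^2=\sum_j\beta_j[f]_j^2$, and let $\mathcal F^\rho_\beta=\{f:\|f\|_\beta^2\le\rho\}$. Throughout, $\ell$ is a non-zero continuous linear functional on $\mathcal F_\beta$. Equivalently, $[\ell]_j:=\ell(\psi_j)$ satisfies $0<\sum_j[\ell]_j^2/\beta_j<\infty$.

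Given a step size $\eta>0$ and a penalty $\lambda=\mu/n$ with $\mu>0$, put $\phi_0=0$ and

$$\phi_i=(I+\eta\lambda B)^{-1}\big\{\phi_{i-1}+\eta\,(Y_i-\langle\phi_{i-1},X_i\rangle)X_i\big\},\qquad 1\le i\le n.\tag{2.1}$$

Every iterate lies in the domain of $B$, hence in $\mathcal F_\beta$. We set

$$\hat\phi_n=\frac1n\sum_{i=1}^n\phi_i,\qquad \hat\ell_n=\ell(\hat\phi_n).$$

In (2.1), each observation is combined with an iterate that is independent of it. The expected iterates therefore follow the noise-free recursion exactly, which avoids the bias of least squares.

The algorithm is a form of averaged stochastic gradient descent (Polyak and Juditsky, 1992). Constant steps for least squares were analyzed by Bach and Moulines (2013), in Hilbert spaces by Dieuleveut and Bach (2016), and with a penalty by Dieuleveut, Flammarion and Bach (2017). Jiang, Liu and Sang (2026) use a related recursion for point-wise inference in function-on-function regression.

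### 2.2 Basic model assumptions

Write $\|f\|_\Gamma^2=\langle\Gamma f,f\rangle=\mathbb E\langle X,f\rangle^2$.

**Assumption 2.1.** *There are $\tau>0$ and $\kappa\ge1$ such that $\mathbb E\|X\|^2\le\tau$ and, for all $f\in\mathbb H$,*

$$\mathbb E\langle X,f\rangle^4\le\kappa\|f\|_\Gamma^4,\qquad \mathbb E[\epsilon\langle X,f\rangle]=0,\qquad \mathbb E[\epsilon^2\langle X,f\rangle^2]\le\|f\|_\Gamma^2 .$$

The last inequality fixes the meaning of $\sigma$. It holds if $\mathbb E[\epsilon^2|X]\le1$. If we only know that $\mathbb E\epsilon^4<\infty$, it holds once $\sigma^2$ is replaced by $\sigma^2(\kappa\mathbb E\epsilon^4)^{1/2}$ and $\epsilon$ is rescaled accordingly. The model of [JS] is therefore covered. We put $\eta_0:=1/(4\kappa\tau)$.

Let $\Gamma_0$ be strictly positive and nuclear. We call $\mathcal Q$ a *$\Gamma_0$-class* if:

- its members satisfy Assumption 2.1 with common constants, and $\Gamma\succeq\Gamma_0$;
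- at least one member has $\Gamma=\Gamma_0$ and an error $\epsilon\sim N(0,1)$ independent of $X$.

Our results are expressed through

$$R_n(\ell,\Gamma):=\sup_{0\neq f\in\mathcal F_\beta}\frac{\ell(f)^2}{\|f\|_\beta^2/\rho+n\|f\|_\Gamma^2/\sigma^2},\qquad \alpha_n(\Gamma):=\inf_{\|f\|=1}\big(n\|f\|_\Gamma^2+\|f\|_\beta^2\big).$$

By Lemma B.3, $1\le\alpha_n(\Gamma)\to\infty$. We denote by $M_n(\ell,\Gamma)$ the minimax mean squared error for $\ell(\phi)$ over $\mathcal F_\beta^\rho$ in the Gaussian white noise model

$$g=\Gamma^{1/2}\phi+\sigma n^{-1/2}\dot W,\qquad\Gamma\text{ known}.\tag{2.2}$$

**Remark 2.1.** Let $G\psi_j=\gamma_j\psi_j$, with $\gamma$ positive and summable. The link condition of [JS] is $d^{-2}G^2\preceq\Gamma^2\preceq d^2G^2$. Since the square root is operator monotone, it implies $G/d\preceq\Gamma\preceq dG$. It is also satisfied by $G/d$ itself. It thus leads to a $\Gamma_0$-class with $\Gamma_0=G/d$, for which

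$$R_n^*:=R_n(\ell,G/d)=\sum_{j\ge1}\frac{[\ell]_j^2}{\beta_j/\rho+n\gamma_j/(d\sigma^2)} .\tag{2.3}$$

For illustration, let $[\ell]_j^2=\omega_jj^{-2s}$, where $\omega$ is bounded and has Cesàro mean $\bar\omega>0$. With $p>0$, we consider three configurations from [JS]:

- *(ppp)* $\beta_j=j^{2p}$ and $\gamma_j=j^{-2a}$, with $a>1/2$ and $1/2-p<s<a+1/2$;
- *(pep)* $\beta_j=j^{2p}$ and $\gamma_j=\exp(1-j^{2a})$, with $a>0$ and $s>1/2-p$;
- *(epp)* $\beta_j=\exp(j^{2p}-1)$ and $\gamma_j=j^{-2a}$, with $a>1/2$ and $s<a+1/2$.

### 2.3 Point-wise and local average estimation

Let $\mathbb H=L^2[0,1]$, with $\psi_1=1$, $\psi_{2j}(t)=\sqrt2\cos(2\pi jt)$ and $\psi_{2j+1}(t)=\sqrt2\sin(2\pi jt)$.

**Point-wise estimation.** For $\ell(f)=f^{(q)}(t_0)$ with an integer $q\ge0$, we have $[\ell]_{2j}^2+[\ell]_{2j+1}^2=2(2\pi j)^{2q}$. Hence $s=-q$ and $\bar\omega=\pi^{2q}$, whatever the point $t_0$.

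**Local average estimation.** For $\ell(f)=b^{-1}\int_0^bf$ with $0<b<1$, we have $[\ell]_{2j}^2+[\ell]_{2j+1}^2=2\sin^2(\pi jb)/(\pi jb)^2$. Hence $s=1$ and $\bar\omega=2/(\pi b)^2$.

## 3 Theoretical properties

### 3.1 Consistency

Consistency requires no relation between $\Gamma$ and the basis.

**Proposition 3.1.** *Let Assumption 2.1 hold, and fix $\mu>0$ and $\eta\in(0,\eta_0]$. Then, for every $\ell$, $\sup_{\phi\in\mathcal F_\beta^\rho}\mathbb E|\hat\ell_n-\ell(\phi)|^2\to0$.*

### 3.2 The lower bound

The next two statements adapt the method of the hardest one-dimensional subproblem (Ibragimov and Hasminskii, 1984; Donoho, 1994). We include them as benchmarks for the upper bounds.

**Theorem 3.2.** *Let $X$ have covariance operator $\Gamma$, and let $\epsilon\sim N(0,1)$ be independent of $X$. For all $n\ge1$, all $\ell$ and every estimator $\tilde\ell$,*

$$\sup_{\phi\in\mathcal F_\beta^\rho}\mathbb E|\tilde\ell-\ell(\phi)|^2\ge\pi^{-2}R_n(\ell,\Gamma).$$

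*If $\tilde\ell$ is affine in $(Y_1,\dots,Y_n)$, with coefficients that may depend on the regressors, the factor $\pi^{-2}$ can be replaced by $1$.*

**Proposition 3.3.** *We have $\frac45R_n(\ell,\Gamma)\le M_n(\ell,\Gamma)\le R_n(\ell,\Gamma)$. If $R_{2n}/R_n$ tends to $1$ or to $1/2$, then $M_n/R_n\to1$.*

In the following, $\sim$ means that the ratio of the two sides tends to one.

**Proposition 3.4.** *The sequence (2.3) behaves as follows.*

*(ppp) With $\vartheta=(2p+2s-1)/(2p+2a)$,*
$$R_n^*\sim\frac{\bar\omega\,\pi\rho}{(2p+2a)\sin(\pi\vartheta)}\Big(\frac{d\sigma^2}{n\rho}\Big)^{\vartheta}.$$

*(pep)* $\displaystyle R_n^*\sim\frac{\bar\omega\rho}{2p+2s-1}(\log n)^{-(2p+2s-1)/(2a)}$.

*(epp)* $\displaystyle R_n^*\sim\frac{\bar\omega\, d\sigma^2}{2a-2s+1}\,\frac{(\log n)^{(2a-2s+1)/(2p)}}{n}$.

*For arbitrary sequences with $\sum_j[\ell]_j^2/\gamma_j<\infty$ (the parametric case), $R_n^*\sim d\sigma^2n^{-1}\sum_j[\ell]_j^2/\gamma_j$.*

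### 3.3 The upper bound

**Theorem 3.5.** *Let Assumption 2.1 hold and let $0<\eta\le\eta_0$. The following bounds hold for all $n\ge1$, all $\ell$ and all $\phi\in\mathcal F_\beta^\rho$.*

*(i) For every $\mu>0$ there is a constant $C$, depending only on $\sigma,\rho,\kappa,\tau,\mu,\eta$, such that*
$$\mathbb E|\hat\ell_n-\ell(\phi)|^2\le C\,R_n(\ell,\Gamma).$$

*(ii) For $\mu=\sigma^2/\rho$ there is a constant $C$, depending only on $\sigma,\rho,\kappa,\tau$, such that*
$$\mathbb E|\hat\ell_n-\ell(\phi)|^2\le\Big\{1+C\Big(\sqrt\eta+\frac1{\eta\sqrt{\alpha_n(\Gamma)}}\Big)\Big\}^2R_n(\ell,\Gamma).$$

In part (i), $\hat\phi_n$ uses only $\beta$ and an upper bound for $\kappa\tau$. It adapts to $\Gamma$ and to $\ell$ without a logarithmic loss. Since $R_n$ is non-increasing and $\alpha_n$ is non-decreasing in $\Gamma$, Theorems 3.2 and 3.5 give the following corollary.

**Corollary 3.6.** *Let $\mathcal Q$ be a $\Gamma_0$-class and write $\alpha_n=\alpha_n(\Gamma_0)$. Take $\mu=\sigma^2/\rho$ and $\eta=\eta_0\alpha_n^{-1/3}$. Then, for all $n$ and $\ell$,*

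$$\pi^{-2}R_n(\ell,\Gamma_0)\le\inf_{\tilde\ell}\mathcal R[\tilde\ell;\mathcal Q]\le\mathcal R[\hat\ell_n;\mathcal Q]\le(1+C\alpha_n^{-1/6})\,R_n(\ell,\Gamma_0),$$

*where $C$ depends only on $\sigma,\rho,\kappa,\tau$. In particular, $\hat\ell_n$ is asymptotically exactly minimax among estimators that are affine in the responses.*

**Remark 3.1.** For every $m$, (2.3) gives
$$R_n^*\le\max(\rho,d\sigma^2)\Big\{\frac1n\sum_{j\le m}\frac{[\ell]_j^2}{\gamma_j}+\sum_{j>m}\frac{[\ell]_j^2}{\beta_j}\Big\}.$$
At the dimension chosen in [JS], the right-hand side is at most a constant times their rate. Their bound is thus recovered without (1.2). Their regularity condition is not needed either. It asks that for each $n$ some $\gamma_m/\beta_m$ lie within a fixed factor of $1/n$, which fails, for instance, in case *(pep)* with $a=1$.

The estimator of [JS] is least squares on the span of $\psi_1,\dots,\psi_m$, replaced by zero when the empirical covariance matrix is singular or its inverse has norm greater than $n$. The ridge estimator minimizes $\sum_i(Y_i-\langle f,X_i\rangle)^2+\mu\|f\|_\beta^2$. The next result shows that neither can replace $\hat\phi_n$ in Theorem 3.5.

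**Proposition 3.7.** *Let $\beta_j=j^{2p}$ and $\gamma_j=j^{-2a}$, with $p>0$, $a>1/2$ and $p+a<1$. Let $\ell(f)=[f]_1$, so that $R_n^*\le d\sigma^2/n$. There is a law with $\Gamma=G$ that satisfies Assumption 2.1 and the moment conditions of [JS], and under which the following two plug-in estimators have maximal risk at least $c\,n^{1/(p+a)-2}\gg n^{-1}$ for large $n$:*

- *the estimator of [JS], with the dimension $m\asymp n^{1/(2p+2a)}$ prescribed there;*
- *the ridge estimator, with any fixed $\mu>0$.*

### 3.4 The exact minimax risk

Even in the model (2.2), affine estimators are in general not exactly minimax. The remaining gap is closed by a non-linear function of finitely many statistics of the form (2.1).

**Theorem 3.8.** *Let $\mathcal Q$ be a $\Gamma_0$-class such that*

$$\sup_{P\in\mathcal Q}\ \sup_{\|f\|_\Gamma=1}\mathbb E|\epsilon\langle X,f\rangle|^3<\infty.\tag{3.1}$$

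*Then*

$$\lim_{n\to\infty}\ \sup_\ell\ \Big|\frac{\inf_{\tilde\ell}\mathcal R[\tilde\ell;\mathcal Q]}{M_n(\ell,\Gamma_0)}-1\Big|=0 .$$

**Remark 3.2.** No smoothness threshold is involved, since $\beta$ may diverge arbitrarily slowly and $\Gamma_0$ is arbitrary. Under (3.1), an unknown design law and a non-Gaussian, merely uncorrelated error cost nothing to first order. The estimator constructed in the proof depends on $\ell$ and on the parameters $\beta,\rho,\sigma,\kappa,\tau,\Gamma_0$ of the class, but not on the true $\Gamma$.

Combining Theorem 3.8 with Propositions 3.3 and 3.4 gives explicit constants.

**Corollary 3.9.** *Let $\mathcal Q$ be a $(G/d)$-class satisfying (3.1). In the cases (pep) and (epp), and in the parametric case, $\inf_{\tilde\ell}\mathcal R[\tilde\ell;\mathcal Q]\sim R_n^*$, and the estimator $\hat\ell_n$ of Corollary 3.6 is asymptotically exactly minimax. In case (ppp), the minimax risk lies between $(\frac45-o(1))R_n^*$ and $(1+o(1))R_n^*$.*

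### 3.5 Optimal point-wise and local average estimation

Let $\mathcal Q$ be as in Corollary 3.9, and return to the functionals of Section 2.3.

**Point-wise estimation, continued.** In case *(ppp)*, the minimax rate for $\phi^{(q)}(t_0)$ is $n^{-(2p-2q-1)/(2p+2a)}$ for all $a>1/2$ and $p>q+1/2$. For $q=0$, the range $1<p+a<3/2$ was not covered by [JS]. The minimax risk for $\phi(t_0)$ is asymptotically equal to

$$\frac{\rho}{2p-1}(\log n)^{-(2p-1)/(2a)}\ \text{ in case }(pep),\qquad \frac{d\sigma^2}{2a+1}\,\frac{(\log n)^{(2a+1)/(2p)}}n\ \text{ in case }(epp).$$

**Local average estimation, continued.** In case *(ppp)*, the minimax rate is $n^{-(2p+1)/(2p+2a)}$ for all $p>0$ and $a>1/2$. In the cases *(pep)* and *(epp)*, the minimax risk is asymptotically equal to, respectively,

$$\frac{2\rho\,(\log n)^{-(2p+1)/(2a)}}{\pi^2b^2(2p+1)}\qquad\text{and}\qquad\frac{2d\sigma^2(\log n)^{(2a-1)/(2p)}}{\pi^2b^2(2a-1)\,n}.$$

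**Conclusion.** The minimax problem of [JS] reduces, including its constant, to the corresponding white noise problem. In case *(ppp)* we do not have a closed form for $M_n$, only the bounds of Proposition 3.3. Our estimators use the weights $\beta$, and adaptation to $\beta$ under Assumption 2.1 is not addressed here.

## Appendix A: Proofs

The symbol $\lesssim$ hides constants that depend only on $\sigma,\rho,\kappa,\tau$. The Euclidean norm is $|\cdot|$. We use three classical facts.

**(F1)** Let $\theta$ have density $h^{-1}\cos^2(\pi\theta/2h)$ on $[-h,h]$, and suppose we observe $N(\sqrt t\,\theta,1)$. Then the Bayes risk for $\theta$ is at least $(t+\pi^2/h^2)^{-1}$. This is van Trees' inequality (Gill and Levit, 1995).

**(F2)** Let $\varrho(\varsigma)$ be the minimax risk for a mean in $[-\varsigma,\varsigma]$, based on one normal observation with unit variance. Then $\varrho(\varsigma)(1+\varsigma^2)/\varsigma^2$ is at least $4/5$, and it tends to one as $\varsigma\to0$ or $\varsigma\to\infty$ (Donoho, Liu and MacGibbon, 1990).

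**(F3)** Consider a linear functional under quadratic loss, in a finite-dimensional Gaussian shift model with compact parameter set. There is a prior whose Bayes risk equals the minimax risk, and the posterior mean under this prior is minimax (Wald, 1950).

The embedding $\mathcal F_\beta\subset\mathbb H$ is compact. By the spectral theorem, $\mathcal F_\beta$ therefore has a basis $(e_j)$ that is orthonormal for $\rho^{-1}\langle\cdot,\cdot\rangle_\beta$ and orthogonal for $\langle\Gamma\cdot,\cdot\rangle$. Write

$$\phi=\sum_j\theta_je_j,\qquad h_j=\ell(e_j),\qquad t_j=n\|e_j\|_\Gamma^2/\sigma^2>0 .$$

Then $t_j\to0$ as $j\to\infty$, and the ellipsoid becomes $\sum_j\theta_j^2\le1$. The model (2.2) amounts to observing $y_j=\sqrt{t_j}\,\theta_j+z_j$, with independent standard normal $z_j$. By the Cauchy–Schwarz inequality,

$$R_n=\sum_j\frac{h_j^2}{1+t_j},\tag{A.1}$$

and the supremum defining $R_n$ is attained at $f_*\propto\sum_jh_j(1+t_j)^{-1}e_j$. Normalize $f_*$ so that $\|f_*\|_\beta^2=\rho$, and put $\varsigma^2=n\|f_*\|_\Gamma^2/\sigma^2$. Then

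$$R_n=\frac{\ell(f_*)^2}{1+\varsigma^2},\qquad\sum_j\frac{h_j^2}{(1+t_j)^2}=\frac{R_n}{1+\varsigma^2},\qquad\sum_j\frac{h_j^2t_j}{(1+t_j)^2}=\frac{\varsigma^2R_n}{1+\varsigma^2}.\tag{A.2}$$

### A.1 Proof of the consistency result

**Proof of Proposition 3.1.** As $n\to\infty$, (A.1) tends to zero by dominated convergence. Apply Theorem 3.5(i). ∎

### A.2 Proof of the lower bound

**Proof of Theorem 3.2.** Restrict attention to $\phi=\theta f_*$ with $|\theta|\le1$, and put $x_i=\langle X_i,f_*\rangle$. Given the regressors, this is a Gaussian shift model with information $\hat t=|x|^2/\sigma^2$, and $\mathbb E\hat t=\varsigma^2$. By (F1) and Jensen's inequality, the maximal risk is at least $\ell(f_*)^2/(\pi^2+\varsigma^2)\ge\pi^{-2}R_n$.

Now let $\tilde\ell=w_0+\sum_iw_iY_i$. Its conditional risk, averaged over $\theta=\pm1$, is
$$w_0^2+\Big(\ell(f_*)-\sum_iw_ix_i\Big)^2+\sigma^2\sum_{i\ge1}w_i^2 .$$
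By the Cauchy–Schwarz inequality this is at least $\ell(f_*)^2/(1+\hat t)$. Jensen's inequality and (A.2) finish the proof. ∎

**Proof of Proposition 3.3.** The estimator $\sum_jh_j\sqrt{t_j}(1+t_j)^{-1}y_j$ has maximal squared bias and variance given by the two sums in (A.2). Hence $M_n\le R_n$. The submodel $\{\theta f_*:|\theta|\le1\}$ gives
$$M_n\ge\ell(f_*)^2\varrho(\varsigma)/\varsigma^2=R_n\,\varrho(\varsigma)(1+\varsigma^2)/\varsigma^2 .$$
Comparing (A.1) and (A.2) term by term, we find
$$\frac{\varsigma^2R_n}{1+\varsigma^2}\le2(R_n-R_{2n}),\qquad\frac{R_n}{1+\varsigma^2}\le2(2R_{2n}-R_n).$$
Thus $\varsigma\to0$ if $R_{2n}/R_n\to1$, and $\varsigma\to\infty$ if $R_{2n}/R_n\to1/2$. Now apply (F2). ∎

**Proof of Proposition 3.4.** Partial summation gives $\sum_{j\le x}\omega_jj^c\sim\bar\omega x^{c+1}/(c+1)$ for $c>-1$, and $\sum_{j>x}\omega_jj^c\sim\bar\omega x^{c+1}/|c+1|$ for $c<-1$.

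*(ppp)* Put $L=(n\rho/d\sigma^2)^{1/(2p+2a)}$ and $F(x)=x^{2a-2s}/(1+x^{2p+2a})$. Then $R_n^*=\rho L^{1-2p-2s}\cdot L^{-1}\sum_j\omega_jF(j/L)$. The weighted Riemann sum converges to $\bar\omega\int_0^\infty F=\bar\omega\pi/\{(2p+2a)\sin(\pi\vartheta)\}$.

*(pep)* Put $L=(\log n)^{1/(2a)}$ and fix $\varepsilon\in(0,1)$. The indices $j\le(1-\varepsilon)L$ contribute $O(n^{-c})$ for some $c>0$. Every term is at most $\rho\omega_jj^{-2p-2s}$, and is equivalent to this bound uniformly in $j\ge L$. Let $\varepsilon\to0$.

*(epp)* Put $L=(\log n)^{1/(2p)}$. The indices $j\ge(1+\varepsilon)L$ contribute $O(n^{-1-c})$. Every term is at most $d\sigma^2n^{-1}\omega_jj^{2a-2s}$, and is equivalent to this bound uniformly in $j\le(1-\varepsilon)L$. Let $\varepsilon\to0$.

The parametric case follows by monotone convergence. ∎

### A.3 Proof of the upper bound

**Proof of Theorem 3.5.** We use the expansion (B.5) and the notation of Lemma B.2. Its first term is deterministic and its second is centered. Their sum therefore has second moment at most
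$$\lambda^2\rho\|u\|_\beta^2+\frac{\sigma^2}n\|u\|_\Gamma^2\le\max(\mu\rho,\sigma^2)\,\frac Vn .$$
By (B.4), $V/n\le R_n/\min(\mu\rho,\sigma^2)$. Together with (B.6) and $\alpha_n\ge1$, this proves (i). If $\mu\rho=\sigma^2$, then $\sigma^2V/n=R_n$, and (ii) follows from (B.6) and Minkowski's inequality. ∎

**Proof of Proposition 3.7.** Let $x$ and $\chi$ be symmetric signs and let $z_2,z_3,\dots$ be standard normal, all independent. Put
$$[X]_1=x,\qquad[X]_j=\sqrt{2\gamma_j}\,\mathbb 1\{\chi=1\}\,z_j\quad(j\ge2),\qquad\epsilon=\chi x .$$
Then $X$ and $\epsilon$ are centered and uncorrelated, $\epsilon^2=1$ and $\Gamma=G$. The standardized marginals of $X$ are uniformly sub-Gaussian, so all the moment conditions hold. Take $\phi=\sqrt\rho\,\psi_1$ and $m\asymp n^{1/(2p+2a)}$. Note that $\sqrt n\ll m\ll n$.

From now on, $x$ and $\epsilon$ denote the sample vectors, and $U_j=([X_i]_j)_{i\le n}$. For the estimator of [JS], let $P$ be the orthogonal projection onto the span of $U_2,\dots,U_m$, and put $\mu=0$. For the ridge estimator, let $P=A(A+\mu I)^{-1}$ with $A=\sum_{j\ge2}U_jU_j^t/\beta_j$. Let $Q=I-P$. Minimizing first over the coordinates $j\ge2$ shows that the estimation error equals
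$$\frac{\sigma x^tQ\epsilon-\mu\sqrt\rho}{x^tQx+\mu},$$
unless thresholding occurs, in which case it has modulus $\sqrt\rho$.

In both cases $0\preceq P\preceq I$, the pair $(P,\chi)$ is independent of $x$, and $P_{ii}=0$ whenever $\chi_i=-1$. Hence
$$x^tQ\epsilon=\sum_i\chi_i-\operatorname{tr}P+\sum_{i\ne k}Q_{ik}\chi_kx_ix_k=-\operatorname{tr}P+O_P(\sqrt n),$$
because the two sums are centered, with variances $n$ and at most $2n$.

The matrix $(\mathbb 1\{\chi_i=1\}z_{ij})_{i\le n,\,2\le j\le m}$ has about $n/2$ independent Gaussian rows and $o(n)$ columns. With probability tending to one, its $m-1$ singular values therefore exceed $\sqrt n/2$ (Davidson and Szarek, 2001). On this event the projection has rank $m-1$, and $A$ has $m-1$ eigenvalues that are at least $n\gamma_m/(2\beta_m)\asymp1$. Thus $\operatorname{tr}P\ge cm$ in both cases. Since $x^tQx\le n$, the error is at least $c'm/n$ in modulus with probability tending to one. ∎

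### A.4 Proof of the exact asymptotics

**Proof of Theorem 3.8.** We use the coordinates $(\theta_j,h_j,t_j)$ associated with $\Gamma_0$, and rescale $\ell$ so that $R_n(\ell,\Gamma_0)=1$. Fix $\delta\in(0,1/2)$. We show that for $n\ge n_0$, with $n_0$ independent of $\ell$, both $M_n$ and $\inf_{\tilde\ell}\mathcal R[\tilde\ell;\mathcal Q]$ lie within a universal multiple of $\delta$ of the number $v+\mathfrak m$ defined in Step 1. Since $M_n\ge4/5$, this proves the theorem.

*Step 1: a problem of bounded dimension.* Let $T_k=\delta^{-2}(1+\delta)^{-k}$ for $0\le k\le K$, where $K=K(\delta)$ is the first index with $T_K\le\delta^6$. Let $T_{K+1}=0$. Define the blocks
$$I_0=\{j:t_j>T_0\},\qquad I_k=\{j:T_k<t_j\le T_{k-1}\},\quad1\le k\le K+1 .$$
For $k\ge1$, put
$$v=\sum_{j\in I_0}\frac{h_j^2}{t_j},\qquad H_k^2=\sum_{j\in I_k}h_j^2,\qquad\nu_0=\frac1{\sqrt v}\sum_{j\in I_0}h_j\theta_j,\qquad\nu_k=\frac1{H_k}\sum_{j\in I_k}h_j\theta_j .$$
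Here and below, quantities attached to a block on which $h$ vanishes are set to zero. With $H=(H_k)_{k\ge1}$ and $\nu=(\nu_k)_{k\ge1}$, we have
$$\ell(\phi)=\sqrt v\,\nu_0+H^t\nu,\qquad|\nu|\le1 .$$
By (A.1), $v\le2$ and $|H|^2\le2\delta^{-2}$.

Let $\mathfrak m$ be the minimax risk for $H^t\nu$ over the unit ball of $\mathbb R^{K+1}$, based on independent observations $x_k\sim N(\sqrt{T_k}\,\nu_k,1)$, $1\le k\le K$. The linear estimator from the proof of Proposition 3.3 gives $\mathfrak m\le\sum_{k\ge1}H_k^2/(1+T_k)\le1+\delta$. By (F3), there is a least favorable prior $\Pi$ whose posterior mean $\Psi$ is minimax. The gradient of $\Psi$ is the posterior covariance of $H^t\nu$ and $(\sqrt{T_k}\nu_k)_{k\le K}$, so its norm is at most $|H|\sqrt{T_0}$. Hence
$$\Phi(S):=\sqrt v\,S_0+\Psi(S_1,\dots,S_K)$$
is Lipschitz, with a constant that depends only on $\delta$.

Define the functionals $\ell_0(\phi)=\nu_0$ and $\ell_k(\phi)=\sqrt{T_k}\,\nu_k$ for $1\le k\le K$, and let $w=(\ell_k(\phi))_{0\le k\le K}$. Since $S_0$ is unbiased and independent of the other coordinates when $S\sim N(w,I)$, we obtain

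$$\mathbb E|\Phi(S)-\ell(\phi)|^2\le v+\mathfrak m\qquad\text{if }S\sim N(w,I).\tag{A.3}$$

Each $\ell_k$ has the form $\sum_{j\in I_k}c_j\theta_j$ with $\sum_{j\in I_k}c_j^2/t_j\le1$. This has two consequences. First, the statistics $\sum_{j\in I_k}c_jy_j/\sqrt{t_j}$ are independent, unbiased for $w$, and have variances at most one. Adding independent noise produces $S\sim N(w,I)$, so $M_n\le v+\mathfrak m$. Second, the blocks are disjoint, so for every unit vector $\mathbf a\in\mathbb R^{K+1}$, every $f\in\mathcal F_\beta$ and every $\Gamma\succeq\Gamma_0$,

$$\Big(\sum_k\mathbf a_k\ell_k(f)\Big)^2\le\frac n{\sigma^2}\|f\|_{\Gamma_0}^2\le\frac n{\sigma^2}\|f\|_\Gamma^2 .\tag{A.4}$$

*Step 2: lower bounds.* Put
$$f_0=\frac1{\sqrt v}\sum_{j\in I_0}\frac{h_j}{t_j}e_j,\qquad f_k=\frac1{H_k}\sum_{j\in I_k}h_je_j\quad(1\le k\le K+1).$$
These vectors are orthogonal for both inner products, and
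$$\ell(f_0)=\sqrt v,\qquad\|f_0\|_\beta^2\le\rho\delta^2,\qquad n\|f_0\|_{\Gamma_0}^2/\sigma^2\le1,$$
$$\ell(f_k)=H_k,\qquad\|f_k\|_\beta^2\le\rho,\qquad n\|f_k\|_{\Gamma_0}^2/\sigma^2\le T_{k-1}.$$
In this step, draw $\nu$ from $\Pi$, and draw $\nu_0$ independently from the density in (F1) with $h=\delta^{-1/2}$. Then $\phi=(1+\delta)^{-1}\sum_{k\ge0}\nu_kf_k$ lies in $\mathcal F_\beta^\rho$. In the model (2.2), the information matrix for $(\nu_0,\nu)$ is at most $(1+\delta)^{-1}\mathcal I$, where
$$\mathcal I=\operatorname{diag}(1,T_1,\dots,T_K,\delta^6).$$

Let $\mathfrak b$ be the Bayes risk for $\ell(\phi)$ in the Gaussian shift model with information $\mathcal I$. In that model $\nu_0$ and $\nu$ are independent a posteriori, so their contributions to $\mathfrak b$ add. The posterior variance of $\nu_0$ has mean at least $(1+\pi^2\delta)^{-1}$, by (F1).

For $H^t\nu$, the only difference from the problem in Step 1 is the extra observation $N(\delta^3\nu_{K+1},1)$. Its law is within total variation distance $\delta^3/2$ of $N(0,1)$, and the loss of the posterior mean is at most $4|H|^2\le8\delta^{-2}$. This observation therefore lowers the Bayes risk by at most $4\delta$. Thus, for a universal constant $c_0$,
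$$\mathfrak b\ge(1+\delta)^{-2}\Big\{\frac v{1+\pi^2\delta}+\mathfrak m-4\delta\Big\}\ge v+\mathfrak m-c_0\delta .$$
A Gaussian shift model with less information is obtained by adding noise, so its Bayes risk is at least $\mathfrak b$. In particular, $M_n\ge v+\mathfrak m-c_0\delta$.

Now take the member of $\mathcal Q$ with $\Gamma=\Gamma_0$ and Gaussian error. Given the regressors, we again have a Gaussian shift model for $(\nu_0,\nu)$. The expectation of its information matrix is the white noise information matrix. For the non-zero $f_k$, put $g_k=f_k/\|f_k\|_{\Gamma_0}$. The matrix with entries $n^{-1}\sum_i\langle X_i,g_k\rangle\langle X_i,g_l\rangle$ has mean $I$, and each entry has variance at most $\kappa/n$. By Markov's inequality, this matrix is at most $(1+\delta)I$ with probability at least $1-\kappa(K+2)^2/(n\delta^2)$. On that event the information is at most $\mathcal I$. Hence $\inf_{\tilde\ell}\mathcal R[\tilde\ell;\mathcal Q]\ge v+\mathfrak m-(c_0+1)\delta$ for large $n$, uniformly in $\ell$.

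*Step 3: upper bound.* We construct a statistic that is approximately $N(w,I)$. Fix an integer $N\ge2$, and form $N$ disjoint batches of size $n'=\lfloor n/N\rfloor$. Write $\alpha=\alpha_{n'}(\Gamma_0)$. On batch $b$, compute the estimator $\hat\phi^{(b)}$ of Section 2.1 with $\mu=\alpha^{-1/2}$ and $\eta=\eta_0\alpha^{-1/8}$. Put $Z_b=(\ell_k(\hat\phi^{(b)}))_{0\le k\le K}$, let $\bar Z$ be the mean of the $Z_b$, and set
$$\hat\Sigma=\frac1{N(N-1)}\sum_{b=1}^N(Z_b-\bar Z)(Z_b-\bar Z)^t,\qquad S=\bar Z+(I-\hat\Sigma)_+^{1/2}\zeta .$$
Here $(\cdot)_+$ is the positive part of a symmetric matrix, and $\zeta\sim N(0,I)$ is independent of the data. The estimator is $\Phi(S)$. Averaging over $\zeta$ removes the randomization and does not increase the risk.

Let $u_k$ be the element associated with $\ell_k$ in Lemma B.2, for sample size $n'$. It depends linearly on the functional. By (B.4) and (A.4), every functional $\sum_k\mathbf a_k\ell_k$ with $|\mathbf a|=1$ has $V\le n/\sigma^2$. Hence $\|\sum_k\mathbf a_ku_k\|_\Gamma^2\le n/\sigma^2$. The square of the first term in (B.5) is at most $\mu\rho V/n'$. Lemma B.2 therefore gives
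$$Z_b-w=L_b+r_b,\qquad L_b=\frac\sigma{n'}\sum_{i\in\text{batch }b}\epsilon_i\big(\langle X_i,u_k\rangle\big)_{0\le k\le K},$$
with
$$\mathbb E|r_b|^2\lesssim(K+1)\frac n{n'}\Big(\mu+\eta+\frac1{\mu\alpha\eta^2}\Big)\longrightarrow0 .$$
Assumption 2.1 gives $\operatorname{Cov}(L_b)\preceq(n/n')I$. By (3.1), the third absolute moments of the summands of $\mathbf a^tL_b$ add up to $O(n^{3/2}/n'^2)=o(1)$. All these bounds are uniform in $\ell$, $\phi$ and $P$.

Take any sequence $(\ell,\phi,P)$ indexed by $n$. Pass to a subsequence along which $\operatorname{Cov}(L_1)\to N\Sigma$, where $0\preceq\Sigma\preceq I$. By Lyapunov's theorem, the vectors $Z_b-w$ converge in law, together with their second moments, to independent $N(0,N\Sigma)$ vectors $Z_b'$. The map $A\mapsto(I-A)_+^{1/2}$ is bounded and continuous on positive semidefinite matrices. Consequently $S-w$ converges, in the quadratic Wasserstein distance $W_2$, to
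$$\bar Z'+(I-\hat\Sigma')_+^{1/2}\zeta ,$$
where the primed quantities are computed from the $Z_b'$.

On the other hand, $\bar Z'+(I-\Sigma)^{1/2}\zeta$ is exactly $N(0,I)$. In the Frobenius norm, $\mathbb E\|\hat\Sigma'-\Sigma\|_F^2\le2(K+1)^2/(N-1)$. The $L^2$ distance between these two random vectors therefore tends to zero as $N\to\infty$, uniformly over the compact set $0\preceq\Sigma\preceq I$. Since the sequence was arbitrary,
$$\lim_{N\to\infty}\ \limsup_{n\to\infty}\ \sup_{\ell,\phi,P}\ W_2\big(S-w,\ N(0,I)\big)=0 .$$

The Lipschitz constant of $\Phi$ depends only on $\delta$. By (A.3), we can thus choose $N$ so that, for large $n$ and all $\ell$,
$$\mathcal R[\Phi(S);\mathcal Q]\le\big(\sqrt{v+\mathfrak m}+\delta\big)^2\le v+\mathfrak m+5\delta .\qquad∎$$

## Appendix B: Technical assertions

In Lemmas B.1 and B.2, Assumption 2.1 holds, $\phi\in\mathcal F_\beta^\rho$ and $0<\eta\le\eta_0$. Put $J=(I+\eta\lambda B)^{-1}$ and $D=I-\eta\Gamma$, which are self-adjoint contractions. Let $\mathcal E_i=\mathbb E\|\phi_i-\phi\|_\Gamma^2$. The recursion (2.1) can be written as

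$$(I+\eta\lambda B)\phi_i=D\phi_{i-1}+\eta\Gamma\phi+\eta\xi_i,\qquad\xi_i=\sigma\epsilon_iX_i+\xi_i',\tag{B.1}$$

where $\xi_i'=\langle\phi-\phi_{i-1},X_i\rangle X_i-\Gamma(\phi-\phi_{i-1})$. Both $(\xi_i)$ and $(\xi_i')$ are martingale differences. For fixed $f\in\mathbb H$, Assumption 2.1 and the conditional Cauchy–Schwarz inequality give

$$\mathbb E\langle\xi_i',f\rangle^2\le\kappa\mathcal E_{i-1}\|f\|_\Gamma^2,\qquad\mathbb E\langle\xi_i,f\rangle^2\le2(\sigma^2+\kappa\mathcal E_{i-1})\|f\|_\Gamma^2 .\tag{B.2}$$

Summing over a basis and using induction on $i$, we see that all iterates are square integrable.

The idea of bounding the covariance of the iterates by a multiple of $\eta I$, used in the next proof, is taken from Jain et al. (2018) and Zou et al. (2021).

**Lemma B.1.** *For all $f\in\mathbb H$,*
$$\frac1n\sum_{i=0}^{n-1}\mathcal E_i\lesssim(1+\mu)\Big(\eta+\frac1{n\eta}\Big),\qquad\mathbb E\langle f,\phi_n\rangle^2\lesssim(1+\mu)\|f\|^2 .$$

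**Proof.** Since $\eta\|\Gamma\|\le1$,

$$\|Df\|^2\le\|f\|^2-\eta\|f\|_\Gamma^2 .\tag{B.3}$$

*The mean.* Let $\bar\phi_i=\mathbb E\phi_i$ and $\Delta_i=\bar\phi_i-\phi$. By (B.1), $\Delta_i+\eta\lambda B\bar\phi_i=D\Delta_{i-1}$. Take the inner product with $\Delta_i$. We have $\langle\bar\phi_i,\bar\phi_i-\phi\rangle_\beta\ge-\rho/4$ and $2\langle D\Delta_{i-1},\Delta_i\rangle\le\|D\Delta_{i-1}\|^2+\|\Delta_i\|^2$. Hence
$$\|\Delta_i\|^2\le\|D\Delta_{i-1}\|^2+\eta\lambda\rho/2 .$$
With (B.3) and $\|\Delta_0\|^2\le\rho$, this gives, for $i\le n$,
$$\|\Delta_i\|^2+\eta\sum_{k<i}\|\Delta_k\|_\Gamma^2\le\rho_*:=\rho(1+\eta\mu/2).$$

*The variance.* Let $\Lambda=\sigma^2+\kappa\max_{i\le n}\mathcal E_i<\infty$ and $f_k=(DJ)^kf$. By (B.1),
$$\langle f,\phi_i-\bar\phi_i\rangle=\eta\sum_{k=0}^{i-1}\langle Jf_k,\xi_{i-k}\rangle .$$
By (B.3), $\eta\|Jf_k\|_\Gamma^2\le\|f_k\|^2-\|f_{k+1}\|^2$. Orthogonality of martingale differences and (B.2) then yield
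$$\operatorname{Var}\langle f,\phi_i\rangle\le2\eta^2\Lambda\sum_k\|Jf_k\|_\Gamma^2\le2\eta\Lambda\|f\|^2 .$$

Summing this bound over $f=\Gamma^{1/2}\psi_j$, $j\ge1$, gives $\mathcal E_i\le\|\Delta_i\|_\Gamma^2+2\eta\tau\Lambda$. Since $2\eta\tau\kappa\le1/2$, it follows that $\Lambda\le\sigma^2+\kappa\tau\rho_*+\Lambda/2$, and so $\Lambda\lesssim1+\mu$. Finally,
$$\frac1n\sum_{i<n}\mathcal E_i\le\frac{\rho_*}{n\eta}+2\eta\tau\Lambda,\qquad\mathbb E\langle f,\phi_n\rangle^2\le(4\rho_*+2\eta\Lambda)\|f\|^2 .\qquad∎$$

The next lemma rests on the summation argument of Polyak and Juditsky (1992), applied in the direction of the regularized representer of $\ell$.

**Lemma B.2.** *Let $u\in\mathcal F_\beta$ be given by Riesz's theorem through $\langle\Gamma u,f\rangle+\lambda\langle u,f\rangle_\beta=\ell(f)$ for all $f\in\mathcal F_\beta$. Put*

$$V:=\|u\|_\Gamma^2+\lambda\|u\|_\beta^2=\sup_{f\ne0}\frac{\ell(f)^2}{\|f\|_\Gamma^2+\lambda\|f\|_\beta^2}.\tag{B.4}$$

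*Then*

$$\hat\ell_n-\ell(\phi)=-\lambda\langle u,\phi\rangle_\beta+\frac\sigma n\sum_{i=1}^n\epsilon_i\langle X_i,u\rangle+r,\tag{B.5}$$

*where*

$$\mathbb Er^2\lesssim(1+\mu)\Big\{\eta+\frac1{\min(\mu,1)\,\alpha_n(\Gamma)\,\eta^2}\Big\}\frac Vn .\tag{B.6}$$

**Proof.** Sum (B.1) over $i$ and divide by $n\eta$. Since $\phi_0=0$,
$$(\Gamma+\lambda B)\hat\phi_n=\Gamma\phi+\frac1n\sum_{i=1}^n\xi_i-\frac{D\phi_n}{n\eta}.$$
Take the inner product with $u$. The left-hand side becomes $\hat\ell_n$, and $\langle\Gamma\phi,u\rangle=\ell(\phi)-\lambda\langle u,\phi\rangle_\beta$. This is (B.5), with
$$r=\frac1n\sum_{i=1}^n\langle\xi_i',u\rangle-\frac{\langle Du,\phi_n\rangle}{n\eta}.$$
By (B.2) and Lemma B.1,
$$\mathbb Er^2\lesssim(1+\mu)\Big\{\Big(\eta+\frac1{n\eta}\Big)\frac{\|u\|_\Gamma^2}n+\frac{\|u\|^2}{n^2\eta^2}\Big\}.$$
Now $\|u\|_\Gamma^2\le V$, and
$$\alpha_n\|u\|^2\le n\|u\|_\Gamma^2+\|u\|_\beta^2\le nV/\min(\mu,1).$$
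Testing the definition of $\alpha_n$ with $\psi_1$ gives $\alpha_n\le n(1+\tau)$, so that $1/(n\eta)\lesssim1/(\alpha_n\eta^2)$. These bounds prove (B.6). ∎

**Lemma B.3.** *If $\Gamma$ is strictly positive, then $1\le\alpha_n(\Gamma)\to\infty$.*

**Proof.** The sequence $\alpha_n$ is non-decreasing, and it is at least one because $\beta_j\ge1$. Suppose it is bounded. Then there are $f_n$ with $\|f_n\|=1$, $\sup_n\|f_n\|_\beta<\infty$ and $\|f_n\|_\Gamma\to0$. By compactness of the embedding, a subsequence converges in $\mathbb H$ to a unit vector $f$ with $\|f\|_\Gamma=0$. This contradicts strict positivity. ∎

## References

Agrawalla, B., Balasubramanian, K. and Ghosal, P. (2025). Statistical inference for linear functionals of online least-squares SGD when $t\gtrsim d^{1+\delta}$. arXiv:2510.19734.

Bach, F. and Moulines, E. (2013). Non-strongly-convex smooth stochastic approximation with convergence rate $O(1/n)$. *Adv. Neural Inf. Process. Syst.* 26.

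Cai, T. T. and Hall, P. (2006). Prediction in functional linear regression. *Ann. Statist.* 34.

Chang, W. and Kuchibhotla, A. K. (2026). Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.

Chang, W., Kuchibhotla, A. K. and Rinaldo, A. (2023). Inference for projection parameters in linear regression: beyond $d=o(n^{1/2})$. Preprint.

Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, Vol. I. North-Holland.

Dieuleveut, A. and Bach, F. (2016). Nonparametric stochastic approximation with large step-sizes. *Ann. Statist.* 44.

Dieuleveut, A., Flammarion, N. and Bach, F. (2017). Harder, better, faster, stronger convergence rates for least-squares regression. *J. Mach. Learn. Res.* 18.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Ann. Statist.* 22.

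Donoho, D. L., Liu, R. C. and MacGibbon, B. (1990). Minimax risk over hyperrectangles, and implications. *Ann. Statist.* 18.

Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1.

Ibragimov, I. A. and Hasminskii, R. Z. (1984). On nonparametric estimation of the value of a linear functional in Gaussian white noise. *Theory Probab. Appl.* 29.

Jain, P., Kakade, S. M., Kidambi, R., Netrapalli, P. and Sidford, A. (2018). Parallelizing stochastic gradient descent for least squares regression: mini-batching, averaging, and model misspecification. *J. Mach. Learn. Res.* 18.

Jiang, S., Liu, X. and Sang, P. (2026). Estimation and inference for one-pass streaming function-on-function regression. arXiv:2610.37189.

Johannes, J. and Schenk, R. (2012). Adaptive estimation of linear functionals in functional linear models. *Math. Methods Statist.* 21. arXiv:1112.2855.

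[JS] Johannes, J. and Schenk, R. (2013). On rate optimal local estimation in functional linear regression. *Electron. J. Stat.* 7. arXiv:0902.0645.

Meister, A. (2011). Asymptotic equivalence of functional linear regression and a white noise inverse problem. *Ann. Statist.* 39.

Mou, W., Ding, P., Wainwright, M. J. and Bartlett, P. L. (2023). Kernel-based off-policy estimation without overlap: instance optimality beyond semiparametric efficiency. arXiv:2301.06240.

Pathak, R., Wainwright, M. J. and Xiao, L. (2023). Noisy recovery from random linear observations: sharp minimax rates under elliptical constraints. arXiv:2303.12613.

Polyak, B. T. and Juditsky, A. B. (1992). Acceleration of stochastic approximation by averaging. *SIAM J. Control Optim.* 30.

Speckman, P. (1979). Minimax estimates of linear functionals in a Hilbert space. Unpublished manuscript.

Tuo, R. and Zou, L. (2024). Asymptotic theory for linear functionals of kernel ridge regression. arXiv:2403.04248.

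Wald, A. (1950). *Statistical Decision Functions.* Wiley.

Zou, D., Wu, J., Braverman, V., Gu, Q. and Kakade, S. M. (2021). Benign overfitting of constant-stepsize SGD for linear regression. *Proc. Conference on Learning Theory.*
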